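\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bff}{\mathbb F}
\newcommand{\be}{\mathbb E}
\newcommand{\bp}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{\mathrm e}
\newcommand{\ham}{\mathrm H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bigabs}[1]{\big\lvert #1\big\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\symdif}{\bigtriangleup}
\newcommand{\vare}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\la}{La}
\DeclareMathOperator{\tsp}{tsp}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{corD}{Corollary D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
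\newtheorem*{rem}{Remark}

\begin{document}

\title[Distortion and dimension of lamplighter graphs]{On the distortion and dimension of lamplighter graphs in Hamming cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Motakis, Schlumprecht and Zs\'ak embedded the lamplighter graph over any tree into a Hamming cube with distortion at most~$6$, using exponentially many coordinates. We show that the best constant is~$2$, and that it is the exact $L_1$-distortion for every tree of infinite diameter. For a tree with $n$ vertices we achieve distortion $2+\vare$ in a cube of dimension $O(n\vare^{-1}\log(2/\vare))$. The dependence on $n$ is optimal, and for $\vare\geq 1/n$ so is the dependence on $\vare$, up to the logarithm. Finally, the lamplighter graph over any connected graph with $n$ vertices embeds with distortion $O(\log n)$ into a cube of dimension $O(n)$, and neither bound can be improved in general.
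\end{abstract}

\maketitle

\section{Introduction}

Lamplighter groups are among the basic test cases in the theory of metric embeddings. Their word metrics encode travelling salesman problems, so an embedding into $L_1$ amounts to an approximation of the lengths of tours by sums of cuts. The construction makes sense over any graph $G$. A vertex of the \emph{lamplighter graph} $\la(G)$ is a pair $(A,x)$, where $A$ is a finite set of vertices of $G$, the lit lamps, and $x$ is a vertex of $G$, the position of the lamplighter. A \emph{horizontal} edge moves $x$ along an edge of $G$, and a \emph{vertical} edge replaces $A$ by $A\symdif\{x\}$. If $G$ is a Cayley graph of a group $\Gamma$, then $\la(G)$ is a Cayley graph of the wreath product $\bz_2\wr\Gamma$.

Naor and Peres~\cite{NP08} embedded $\bz_2\wr\bz$ bi-Lipschitzly into $L_1$, and the work of Cornulier, Stalder and Valette~\cite{CSV12} covers lamplighter groups over free groups. Baudier, Motakis, Schlumprecht and Zs\'ak~\cite[Theorem~A]{BMSZ21} proved that for every tree $T$ the graph $\la(T)$ embeds into a Hamming cube with distortion at most~$6$. In~\cite{BMSZ22} they deduced that if a finite graph $G$ embeds stochastically into trees with distortion $D$, then $\la(G)$ embeds into $L_1$ with distortion at most $6D$. This gives distortion $O(\log n)$ for all graphs with $n$ vertices. Antonelli, Caputo, Cavallucci, Nalon, Naor and Wald~\cite{ACCNNW} recently showed that the logarithm is needed even for two-dimensional discrete tori, and that $\bz_2\wr\bz^2$ does not embed into $L_1$. In the opposite direction, Gartland, Randrianantoanina and Randrianarivony~\cite{GRR} characterized the lamplighter spaces that contain the Hamming cubes.

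An embedding into a Hamming cube has two parameters, its distortion and the dimension of the cube. The embedding of~\cite{BMSZ21} has a coordinate for every non-empty configuration of lamps on one side of an edge, so its dimension is exponential in the size of the tree. In this paper we optimize both parameters. We write $c_1(X)$ for the infimum of the distortions of embeddings of a metric space $X$ into spaces $L_1(\mu)$. Our first result identifies the best constant.

\begin{mainthm}\label{thm:A}
Let $T$ be a tree of diameter $\delta\leq\infty$. Then $\la(T)$ embeds into a Hamming cube with distortion at most $2-\frac1{\delta+1}$. If $2\leq\delta<\infty$, then
\[
c_1\big(\la(T)\big)\geq 2-\frac{8\lceil\log_2\delta\rceil}{\delta}\ ,
\]
and if $\delta=\infty$, then $c_1\big(\la(T)\big)=2$.
\end{mainthm}

The map giving the upper bound is a small modification of the one in~\cite{BMSZ21}, and over free groups it is in essence the wall structure of~\cite{CSV12}. The lower bound comes from approximate copies of large complete bipartite graphs.

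Our second and main result concerns the dimension. If $T$ has $n$ vertices, then $\la(T)$ has $n2^n$ vertices, so a cube containing it has dimension at least $n$. This trivial bound turns out to have the right order, even when the distortion is almost optimal.

\begin{mainthm}\label{thm:B}
There are absolute constants $c,K>0$ such that the following hold for all $n\geq2$ and $0\leq\vare\leq1$.
\begin{enumerate}
\item[(i)] Let $T$ be a tree with $n$ vertices and diameter $\delta$, and put $\alpha=\vare+1/\delta$. Then $\la(T)$ embeds with distortion at most $2+\vare$ into a Hamming cube of dimension at most
\[
K\,\frac{n}{\alpha}\,\log\frac4\alpha\ .
\]
\item[(ii)] There is a tree $T$ with $n$ vertices such that every Hamming cube into which $\la(T)$ embeds with distortion at most $2+\vare$ has dimension at least
\[
c\,\frac{n}{\vare+1/n}\ .
\]
\end{enumerate}
\end{mainthm}

Thus distortion $2+\vare$ is available in linear dimension for every fixed $\vare>0$, while for distortion $2$ the worst-case dimension lies between the orders $n^2$ and $n^2\log n$. We do not close the logarithmic gap between (i) and (ii). As we explain in Section~\ref{sec:conclusions}, it reflects a classical gap in the theory of spherical codes.

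For fixed $\vare>0$, the dimension in~(i) is logarithmic in the number of points embedded. No such dimension reduction holds for general subsets of $\ell_1$~\cite{BC05}. The closest earlier result known to us is that of Lee, de~Mesmay and Moharrami~\cite{LMM13}, who embedded every tree metric on $N$ points with distortion $1+\vare$ into $\ell_1^{C(\vare)\log N}$. Like theirs, our proof draws on the tree codes of Schulman~\cite{Sch96} and on the Lov\'asz Local Lemma. Here the codes must handle all lamp configurations and all positions of the lamplighter at once, and most of the work goes into vertices of large degree.

Our third result drops the assumption that the base is a tree. It adds control of the dimension to the main theorem of~\cite{BMSZ22}. Stochastic embeddings are recalled in Section~\ref{sec:graphs}.

\begin{mainthm}\label{thm:C}
Let $G$ be a connected graph with $n\geq2$ vertices that embeds stochastically into trees with distortion $D$. Then $\la(G)$ embeds with distortion $O(D)$ into a Hamming cube of dimension $O(n+D^{-1}n\log n)$. In particular, for every connected graph $G$ with $n\geq 2$ vertices, $\la(G)$ embeds with distortion $O(\log n)$ into a Hamming cube of dimension $O(n)$.
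\end{mainthm}

In the last statement the order of the dimension is optimal for every $G$, and the order of the distortion is optimal for $G=\bz_m^2$ by~\cite[Theorem~1.1]{ACCNNW}. For trees, Theorem~\ref{thm:C} only gives bounded distortion in dimension $O(n\log n)$, so it does not replace Theorem~\ref{thm:B}.

The proof of Theorem~\ref{thm:A} allows the lamps to take values in any connected graph, and so it computes the distortion of many wreath products.

\begin{corD}
Let $T$ be a tree of infinite diameter and $\Gamma$ a connected graph with at least two vertices. Then $c_1(\Gamma\wr T)=\max\{2,c_1(\Gamma)\}$. In particular, with their standard generators, the groups $\bz_2\wr\bz$, $\bz\wr\bz$, $(\bz\wr\bz)\wr\bz$ and the lamplighter groups over non-trivial free groups all have $L_1$-distortion exactly~$2$.
\end{corD}

\section{Preliminaries on lamplighter graphs}

Connected graphs carry their shortest path metrics. A map $F$ between metric spaces has \emph{distortion at most $D$} if there is $\kappa>0$ such that
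\[
\kappa\, d(u,v)\leq d\big(F(u),F(v)\big)\leq D\kappa\, d(u,v)\qquad\text{for all }u,v\ .
\]
The \emph{Hamming cube} $\ham_I$, of dimension $\abs I$, consists of the finite subsets of $I$ with the metric $d_\ham(X,Y)=\abs{X\symdif Y}$. It embeds isometrically into $\ell_1(I)$. Logarithms are natural unless a base is shown, and constants implied by $O(\cdot)$ are absolute.

\subsection{The lamplighter metric}
Let $\tsp_G(x,C,y)$ be the least length of a walk in $G$ from $x$ to $y$ that visits all of $C$. Whenever we compare two vertices $(A,x)$ and $(B,y)$ of $\la(G)$, we write $C=A\symdif B$ and denote their distance by $d$. By~\cite[Proposition~1]{BMSZ21},
\begin{equation}\label{eq:metric}
d=\tsp_G(x,C,y)+\abs C\ .
\end{equation}
For a finite set $U$ of vertices of a tree $T$, let $[U]$ be the edge set of the smallest subtree containing $U$. We abbreviate $[\{x,y\}]$ to $[x,y]$ and $[\{x\}\cup C]$ to $[x,C]$. By~\cite[Theorem~3]{BMSZ21}, formula~\eqref{eq:metric} becomes
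\begin{equation}\label{eq:tree-metric}
d=2\bigabs{[x,C]\setminus[x,y]}+d_T(x,y)+\abs C=2\bigabs{[C\cup\{x,y\}]}-d_T(x,y)+\abs C\ .
\end{equation}
If $T$ has finite diameter $\delta$, it follows that
\begin{equation}\label{eq:crude}
\bigabs{[x,C]}\leq\min\{d,\delta\abs C\}\qquad\text{and}\qquad d\leq(2\delta+1)\abs C+d_T(x,y)\ .
\end{equation}

\subsection{A form of the Local Lemma}
In our applications there is one random variable for each lamp.

\begin{lem}\label{lem:lll}
Let $(\xi_z)_{z\in V}$ be independent random variables, where $V$ is finite. Consider a finite family of events $E$, each determined by $(\xi_z)_{z\in C_E}$ for a given non-empty set $C_E\subset V$. If
\[
\sum_{E:\,z\in C_E}2^{\abs{C_E}}\,\bp(E)\leq\tfrac12\qquad\text{for every }z\in V\ ,
\]
then with positive probability none of the events occurs.
\end{lem}

\begin{proof}
Put $p_E=2^{\abs{C_E}}\bp(E)\leq\frac12$. Since $1-p\geq4^{-p}$ for $0\leq p\leq\frac12$,
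\[
p_E\prod_{E':\,C_{E'}\cap C_E\neq\emptyset}(1-p_{E'})\geq p_E\,4^{-\abs{C_E}/2}=\bp(E)\ .
\]
This is the hypothesis of the general Local Lemma~\cite[Lemma~5.1.1]{AS}.
\end{proof}

\section{The $L_1$-distortion of lamplighter graphs over trees}\label{sec:constant}

Deleting an edge of a tree $T$ leaves two components, whose vertex sets we call the \emph{sides} of that edge. For $(A,x)\in\la(T)$, let $\sigma(A,x)$ be the set of all pairs $(W,A\cap W)$, where $W$ is a side of some edge and $x\notin W$.

\begin{lem}\label{lem:sides}
We have $\abs{\sigma(A,x)\symdif\sigma(B,y)}=2\bigabs{[C\cup\{x,y\}]}$.
\end{lem}

\begin{proof}
Each edge gives one element of $\sigma(A,x)$ and one of $\sigma(B,y)$. For an edge in $[x,y]$, these involve different sides. For any other edge they involve the same side $W$, and they differ exactly when $C\cap W\neq\emptyset$, that is, when the edge lies in $[C\cup\{x,y\}]$.
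\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a vertex $o$ of $T$. Let $F(A,x)$ be the disjoint union of the finite sets $\sigma(A,x)\symdif\sigma(\emptyset,o)$ and $A\times\{1,2\}$. By Lemma~\ref{lem:sides} and~\eqref{eq:tree-metric},
\[
d_\ham\big(F(A,x),F(B,y)\big)=d+d_T(x,y)+\abs C\ .
\]
This lies between $d$ and $2d$. If $\delta<\infty$, then by~\eqref{eq:crude} it is at least $\frac{2\delta+2}{2\delta+1}d$, so the distortion is at most $\frac{2\delta+1}{\delta+1}=2-\frac1{\delta+1}$.

For the lower bound we use the classical fact that any points $u_1,\dots,u_N$ and $w_1,\dots,w_N$ of an $L_1$-space satisfy
\begin{equation}\label{eq:negative-type}
\sum_{i,j}\big(\norm{u_i-u_j}+\norm{w_i-w_j}\big)\leq2\sum_{i,j}\norm{u_i-w_j}\ .
\end{equation}
Indeed, by integration it suffices to check this for points of $\{0,1\}$. There the right side exceeds the left by $2\big(\sum u_i-\sum w_i\big)^2$.

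Let $v_0,\dots,v_m$ be a path in $T$ with $m\geq2$, and put $t=\lceil\log_2m\rceil$ and $N=2^t$. Consider the two families
\[
\big\{(A,v_0):\,A\subset\{v_{m-t+1},\dots,v_m\}\big\}\ ,\qquad
\big\{(B,v_m):\,B\subset\{v_0,\dots,v_{t-1}\}\big\}\ .
\]
Each has $N$ members. By~\eqref{eq:tree-metric}, distinct members of one family are at distance at least $2(m-t)$, and members of different families are at distance at most $m+2t$. By~\eqref{eq:negative-type}, every embedding into an $L_1$-space has distortion at least
\[
\Big(1-\frac1N\Big)\frac{2(m-t)}{m+2t}\geq2\Big(1-\frac1m\Big)\Big(1-\frac{3t}m\Big)\geq2-\frac{8t}m\ .
\]
Take $m=\delta$ if $\delta$ is finite, and let $m\to\infty$ otherwise.
\end{proof}

The vertices of $\Gamma\wr T$ are the pairs $(f,x)$, where $x\in T$ and $f\colon T\to\Gamma$ equals a fixed base vertex outside a finite set. An edge either moves $x$ along an edge of $T$, or moves $f(x)$ along an edge of $\Gamma$.

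\begin{proof}[Proof of Corollary~D]
Just as in~\eqref{eq:metric}, the distance from $(f,x)$ to $(g,y)$ is
\[
\tsp_T(x,C,y)+\sum_{z\in T}d_\Gamma\big(f(z),g(z)\big)\ ,\qquad\text{where }C=\{z:\,f(z)\neq g(z)\}\ .
\]
Lemma~\ref{lem:sides} remains true with the restriction $f|_W$ in place of $A\cap W$. It gives an $L_1$-pseudometric lying between the first term and twice the first term. For any $D>c_1(\Gamma)$, an $\ell_1$-sum of embeddings of $\Gamma$ gives one lying between the second term and $D$ times that term. Adding the two proves the upper bound. The lower bound holds because $\Gamma\wr T$ contains isometric copies of $\Gamma$ and of $\la(T)$.
\end{proof}

\section{Embeddability into Hamming cubes of small dimension}\label{sec:upper}

In this section we prove Theorem~\ref{thm:B}(i). The idea is to replace each configuration $A\cap W$ in the definition of $\sigma$ by a few linear hash values. The Lipschitz constant is unaffected, and the lower estimate suffers only when a hash vanishes on $C$. The map of Section~\ref{sec:constant} counts each lamp twice although once is enough, which leaves room for a number of such failures proportional to $\abs C$.

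\subsection{Reduction to two families of linear maps}
Fix a tree $T$ with vertex set $V$, where $\abs V=n\geq2$, and a root $o$. Write $\abs v=d_T(o,v)$ for the depth of $v$, and let $h$ be the largest depth. Let $T_v$ consist of $v$ and its descendants. We call $v$ an \emph{ancestor} of $x$ if $x\in T_v$, allowing $v=x$. We identify each edge with its endvertex of larger depth. Then $[x,C]$ consists of
\begin{itemize}
\item the \emph{upward} edges: the ancestors $v$ of $x$ with $C\not\subset T_v$;
\item the \emph{downward} edges: the non-ancestors $v$ of $x$ with $C\cap T_v\neq\emptyset$.
\end{itemize}
Fix $0<\eta\leq\frac12$ and put
\begin{equation}\label{eq:parameters}
\lambda=\lceil2\log(1/\eta)\rceil+8\ ,\qquad k=64\lambda\ .
\end{equation}
We regard subsets of $V$ as vectors over $\bff_2$. We shall choose finite vector spaces $P_t$ and $Q_v$ over $\bff_2$, and linear maps
\[
f_{t,r}\colon\bff_2^V\to P_t\ ,\qquad g_{v,r}\colon\bff_2^{T_v}\to Q_v\qquad(1\leq t\leq h,\ v\neq o,\ 1\leq r\leq k)\ .
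\]
Their failures are counted by
\begin{align*}
Z^\uparrow(x,C)&=\#\big\{(v,r):\,v\in[x,C]\text{ is upward and }f_{\abs v,r}(C\setminus T_v)=0\big\}\ ,\\
Z^\downarrow(x,C)&=\#\big\{(v,r):\,v\in[x,C]\text{ is downward and }g_{v,r}(C\cap T_v)=0\big\}\ .
\end{align*}
All edges of the same depth share the maps $f_{t,r}$ and their coordinates. This is possible because $x$ has at most one ancestor of each depth.

\begin{prop}\label{prop:up}
One can choose the spaces $P_t$ and the maps $f_{t,r}$ so that $\sum_t\abs{P_t}=O(n/\eta)$ and $Z^\uparrow(x,C)\leq4\lambda\big(\eta\abs{[x,C]}+\abs C\big)$ for all $x$ and $C$.
\end{prop}

\begin{prop}\label{prop:down}
One can choose the spaces $Q_v$ and the maps $g_{v,r}$ so that $\sum_v\abs{Q_v}=O(n/\eta)$ and $Z^\downarrow(x,C)\leq12\lambda\big(\eta\abs{[x,C]}+\abs C\big)$ for all $x$ and $C$.
\end{prop}

We first deduce the theorem from these two statements.

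\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Take $\eta=\alpha/4$. Let $I$ be the disjoint union of $V\times\{1,\dots,2k\}$, of a copy $P_{t,r}$ of $P_t$ for each $(t,r)$, and of a copy $Q_{v,r}$ of $Q_v$ for each $(v,r)$. Then $\abs I=O(kn/\eta)$, which is the required bound. Let $F(A,x)\subset I$ consist of $A\times\{1,\dots,2k\}$ together with one element for each edge $v$ and each $r\leq k$, namely
\[
\begin{cases}
f_{\abs v,r}(A\setminus T_v)\in P_{\abs v,r}&\text{if $v$ is an ancestor of $x$,}\\
g_{v,r}(A\cap T_v)\in Q_{v,r}&\text{otherwise.}
\end{cases}
\]
A horizontal move across the edge $v$ changes only the $k$ elements attached to $v$. None of the hash values depends on the lamp at $x$, so a vertical move changes only the first part. In both cases $2k$ coordinates change, and hence $F$ is $2k$-Lipschitz.

Now compare $F(A,x)$ with $F(B,y)$. If $v\in[x,y]$, then exactly one of these two sets meets $Q_{v,r}$. This contributes $k\,d_T(x,y)$ to their distance. If $v\in[x,C]\setminus[x,y]$, then $v$ is an ancestor of both or of neither of $x$ and $y$. The two sets then have one element each in the block $P_{\abs v,r}$ or $Q_{v,r}$, respectively. By linearity these elements differ unless $(v,r)$ is counted by $Z^\uparrow(x,C)$ or $Z^\downarrow(x,C)$. The blocks considered are all distinct, and the lamps contribute a further $2k\abs C$. Using~\eqref{eq:tree-metric}, the two propositions and~\eqref{eq:parameters}, we obtain
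\begin{align*}
d_\ham\big(F(A,x),F(B,y)\big)&\geq kd+k\abs C-2Z^\uparrow(x,C)-2Z^\downarrow(x,C)\\
&\geq k\Big(d+\tfrac12\abs C-\tfrac\eta2\bigabs{[x,C]}\Big)\ .
\end{align*}
By~\eqref{eq:crude}, $\eta\abs{[x,C]}\leq\frac14(\vare d+\abs C)$. So the last expression is at least $k(1-\vare/8)d$, and the distortion is at most $2/(1-\vare/8)\leq2+\vare$.
\end{proof}

In both propositions the maps will be independent and uniformly distributed among all linear maps. For a non-empty set $C$, the value $f_{t,r}(C)$ is then uniform in $P_t$, and similarly for $g_{v,r}$. We apply Lemma~\ref{lem:lll} with $\xi_z$ being the list of the values of the maps at $\{z\}$. The main task is to choose the sizes of the spaces.

\subsection{Upward edges}
Here the sizes are dictated by a one-dimensional maximal function.

\begin{proof}[Proof of Proposition~\ref{prop:up}]
For $\tau\in\bz$ let $n_\tau$ be the number of vertices of depth $\tau$. For $1\leq t\leq h$ put
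\[
\rho_t=\sup_{J\ni t}\frac1{\abs J}\sum_{\tau\in J}n_\tau\geq1\ ,
\]
where $J$ runs over finite intervals of integers. The set $\{t:\,\rho_t>\beta\}$ is covered by intervals on which the average exceeds $\beta$, and a minimal such cover contains each integer at most twice. So this set has at most $2n/\beta$ elements, and
\[
\sum_{t=1}^h\rho_t^{1/2}\leq h+\int_1^\infty\frac{2n}{\beta^2}\,d\beta\leq3n\ .
\]
Let $\abs{P_t}$ be the least power of $2$ that is at least $64\ee\rho_t^{1/2}/\eta$. Then $\sum_t\abs{P_t}=O(n/\eta)$.

For each pair $(x,C)$ with $[x,C]\neq\emptyset$, let $E(x,C)$ be the event that the required inequality fails. It is determined by $(\xi_z)_{z\in C}$. Fix $z\in V$ and integers $s,j\geq1$, and consider the pairs with $z\in C$, $\abs{[x,C]}=s$ and $\abs C=j$. For each such pair, all vertices of the subtree spanned by $C\cup\{x\}$ have depth in $J=\{\abs z-s,\dots,\abs z+s\}$. Let $\beta$ be the larger of $1$ and the average of $n_\tau$ over $J$. At most $3\beta s$ vertices have depth in $J$, so the number of pairs is at most
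\[
\frac{(3\beta s)^j}{(j-1)!}=\Big(\frac{3\beta}\eta\Big)^j\,\eta s\,\frac{(\eta s)^{j-1}}{(j-1)!}\leq\Big(\frac{3\beta}\eta\Big)^j\ee^{2\eta s}\ .
\]
Every upward edge $v$ of such a pair has $\rho_{\abs v}\geq\beta$, and these edges have distinct depths. Hence $Z^\uparrow(x,C)$ is a sum of at most $ks$ independent indicators, each of mean at most $\eta/(64\ee\beta^{1/2})$. It follows that
\[
\be\,(\ee\beta^{1/2})^{Z^\uparrow(x,C)}\leq\ee^{ks\eta/64}=\ee^{\lambda\eta s}\ ,
\]
and Markov's inequality gives $\bp\big(E(x,C)\big)\leq\ee^{-3\lambda(\eta s+j)}\beta^{-j}$. Summing over $s$ and $j$ and using~\eqref{eq:parameters}, we get
\[
\sum_{(x,C):\,z\in C}2^{\abs C}\,\bp\big(E(x,C)\big)
\leq\sum_{s,j\geq1}\Big(\frac{6\ee^{-3\lambda}}\eta\Big)^j\ee^{-(3\lambda-2)\eta s}
\leq\frac{2\ee^{-2\lambda}}\eta\leq\frac12\ .
\]
Lemma~\ref{lem:lll} completes the proof.
\end{proof}

\subsection{Levels of vertices}
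Many downward edges of the same depth can matter at once, so they do not share coordinates. An edge with many small configurations below it needs a large space $Q_v$, and we must show that such edges are rare. To this end we give each vertex a \emph{level} $\ell_v\in\cD=\{1,2,4,8,\dots\}$. The space $Q_v$ will have size of order $\ee^{\ell_v}/\eta$.

For $\emptyset\neq C\subset T_v$, let $S(v,C)$ be the set of vertices on the paths from $v$ to the points of $C$. For $u\in S(v,C)$ put
\[
a_C(u)=\mathbf 1_C(u)+\#\{\text{children of $u$ in $S(v,C)$}\}-1\geq0\ .
\]
This number depends only on $C\cap T_u$, and it vanishes along unbranched stretches without lamps. Counting edges gives
\begin{equation}\label{eq:branching}
\sum_{u\in S(v,C)}a_C(u)=\abs C-1\ .
\end{equation}

We define the levels starting from the leaves. Suppose that all vertices of $T_v\setminus\{v\}$ have levels. For $m\in\cD$ and $u\in T_v$, let $\mu_{v,m}(u)$ be the minimum of $m$ and the levels of the vertices other than $v$ on the path from $v$ to $u$. Put
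\[
\Phi_m(v,C)=\sum_{u\in S(v,C)}\mu_{v,m}(u)\big(\eta+a_C(u)\big)\ ,\qquad
Y_v(m)=\ee^{-\lambda m}\sum_{\emptyset\neq C\subset T_v}\ee^{-\lambda\Phi_m(v,C)}\ .
\]
Let $\ell_v$ be the least $m\in\cD$ for which $Y_v(m)\leq1/m$.

To see that such an $m$ exists, we derive a recursion. For a child $w$ of $v$, set
\[
y_w(m)=
\begin{cases}
Y_w(m)&\text{if }m\leq\ell_w\ ,\\
\ee^{-\lambda(m-\ell_w)}Y_w(\ell_w)&\text{if }m>\ell_w\ .
\end{cases}
\]
In both cases $y_w(m)$ is $\ee^{-\lambda m}$ times the sum of $\exp\big(-\lambda\Phi_{\min\{m,\ell_w\}}(w,C)\big)$ over the non-empty sets $C\subset T_w$. Moreover,
\[
\Phi_m(v,C)=m\big(\eta+a_C(v)\big)+\sum_{w:\,C\cap T_w\neq\emptyset}\Phi_{\min\{m,\ell_w\}}(w,C\cap T_w)\ ,
\]
where $w$ runs over children of $v$. A set $C$ is specified by deciding whether it contains $v$ and by choosing its trace on each $T_w$. Therefore
\begin{equation}\label{eq:recursion}
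1+\ee^{\lambda\eta m}Y_v(m)=(1+\ee^{-\lambda m})\prod_{w\text{ child of }v}\big(1+y_w(m)\big)\ .
\end{equation}
Since distinct elements of $\cD$ differ by a factor of at least $2$, and $Y_w(\ell_w)\leq1$, we have
\begin{equation}\label{eq:lower-child}
y_w(m)\leq\ee^{-\lambda m/2}\qquad\text{whenever }m>\ell_w\ .
\end{equation}
Thus $Y_v(m)$ decays exponentially as $m\to\infty$, and $\ell_v$ is well defined.

We now write $\Phi(v,C)=\Phi_{\ell_v}(v,C)$ and $\mu_v=\mu_{v,\ell_v}$. So $\mu_v(u)$ is the least level on the path from $v$ to $u$, both ends included. The next two lemmas contain the properties of the levels that we need.

\begin{lem}\label{lem:rare}
We have $\sum_{v\in V}\ee^{\ell_v}\leq4n$.
\end{lem}

\begin{proof}
Fix $m\in\cD$ and let $W=\{v:\,\ell_v\geq m\}$. Take logarithms in~\eqref{eq:recursion} and sum over $v\in W$. On the right, a child $w\in W$ contributes $\log(1+Y_w(m))$. The remaining terms are one for each $v\in W$ and at most one for each $w\notin W$. Each of them is at most $\ee^{-\lambda m/2}$, by~\eqref{eq:lower-child} in the second case. Hence
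\[
\sum_{v\in W}\log\frac{1+\ee^{\lambda\eta m}Y_v(m)}{1+Y_v(m)}\leq n\ee^{-\lambda m/2}\ .
\]
All terms on the left are non-negative. If $\ell_v>m$, then $Y_v(m)>1/m$, so the fraction is at least $1+\frac{\lambda\eta m}{m+1}\geq1+\eta$, and its logarithm is at least $\eta/2$. Since $\ee^{-\lambda/2}\leq\eta\ee^{-4}$, it follows that
\[
\#\{v:\,\ell_v>m\}\leq2n\eta^{-1}\ee^{-\lambda m/2}\leq2n\ee^{-4m}\ .
\]
Therefore $\sum_v\ee^{\ell_v}\leq\ee n+\sum_{m\in\cD}\ee^{2m}\cdot2n\ee^{-4m}\leq4n$.
\end{proof}

\begin{lem}\label{lem:pinned}
If $z\in T_v$, then
\[
\sum_{C:\,z\in C\subset T_v}\ee^{-\lambda\Phi(v,C)}\leq\ee^2\ .
\]
\end{lem}

\begin{proof}
Let $v=u_0,u_1,\dots,u_p=z$ be the path from $v$ to $z$, and put $m_i=\mu_v(u_i)$. For $i<p$, the number $a_C(u_i)$ counts the lamp at $u_i$, if it is in $C$, and the children $w\neq u_{i+1}$ of $u_i$ for which $C$ meets $T_w$. The number $a_C(z)$ counts the children $w$ of $z$ for which $C$ meets $T_w$. These choices can be made independently, so the sum equals $R_0R_1\cdots R_p$, where
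\begin{align*}
R_i&=\ee^{-\lambda\eta m_i}(1+\ee^{-\lambda m_i})\prod_{w\neq u_{i+1}}\big(1+y_w(m_i)\big)\qquad(i<p)\ ,\\
R_p&=\ee^{-\lambda\eta m_p}\prod_w\big(1+y_w(m_p)\big)\ ,
\end{align*}
the products being over children of $u_i$ and of $z$, respectively.

Multiplying~\eqref{eq:recursion} at $u_i$ by $\ee^{-\lambda\eta m_i}\leq1$, we obtain $R_i\leq1+Y_{u_i}(m_i)$ for all $i$, and
\[
R_i\big(1+y_{u_{i+1}}(m_i)\big)\leq1+Y_{u_i}(m_i)\qquad\text{for }i<p\ .
\]
Split $\{0,\dots,p\}$ into maximal intervals on which the non-increasing sequence $(m_i)$ is constant. Consider one of them, with first element $b$ and constant value $m$. Then $\ell_{u_b}=m$, and every $i$ in the interval has $\ell_{u_i}\geq m$, so that $y_{u_i}(m)=Y_{u_i}(m)$ for $i\neq b$. The inequalities above telescope, and the product of the $R_i$ over the interval is at most $1+Y_{u_b}(m)\leq1+1/m$. Different intervals have different values of $m$. Hence the whole product is at most $\prod_{m\in\cD}(1+1/m)\leq\ee^2$.
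\end{proof}

\subsection{Downward edges}
We first bound a weighted count of failures, and then remove the weights.

\begin{proof}[Proof of Proposition~\ref{prop:down}]
Let $\abs{Q_v}$ be the least power of $2$ that is at least $64\ee^{\ell_v}/\eta$. By Lemma~\ref{lem:rare}, $\sum_v\abs{Q_v}=O(n/\eta)$. Put
\[
Z_u(C)=\#\{r:\,g_{u,r}(C\cap T_u)=0\}\ .
\]
We claim that the maps can be chosen so that
\begin{equation}\label{eq:weighted}
\sum_{u\in S(v,C)}\mu_v(u)Z_u(C)\leq3\lambda\big(\Phi(v,C)+1\big)
\end{equation}
for all $v\neq o$ and all non-empty $C\subset T_v$.

Let $E(v,C)$ be the event that~\eqref{eq:weighted} fails, and write $S=S(v,C)$ and $\Phi=\Phi(v,C)$. The variables $Z_u(C)$, $u\in S$, are independent and binomial with parameters $k$ and $1/\abs{Q_u}$. As $\mu_v(u)\leq\ell_u$,
\[
\be\,\ee^{\mu_v(u)Z_u(C)}\leq\exp\big(k\ee^{\ell_u}/\abs{Q_u}\big)\leq\ee^{\lambda\eta}\ .
\]
By~\eqref{eq:branching} we have $\Phi\geq\eta\abs S+\abs C-1$. Markov's inequality therefore gives
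\[
2^{\abs C}\,\bp\big(E(v,C)\big)\leq2^{\abs C}\ee^{\lambda\eta\abs S-3\lambda(\Phi+1)}\leq\ee^{-\lambda}\,\ee^{-\lambda\eta\abs S}\,\ee^{-\lambda\Phi}\ .
\]
If $z\in C$, then $v$ is an ancestor of $z$ and $\abs S\geq d_T(v,z)+1$. By Lemma~\ref{lem:pinned},
\[
\sum_{(v,C):\,z\in C}2^{\abs C}\,\bp\big(E(v,C)\big)\leq\ee^{2-\lambda}\sum_{i\geq1}\ee^{-\lambda\eta i}\leq\frac{\ee^{2-\lambda}}{\lambda\eta}\leq\frac12\ .
\]
The claim follows from Lemma~\ref{lem:lll}. We fix maps satisfying it.

Again let $v\neq o$, $\emptyset\neq C\subset T_v$ and $S=S(v,C)$. Call $w\in S$ a \emph{record} if $\ell_w$ is smaller than the levels of all other vertices on the path from $v$ to $w$. In particular, $v$ is a record. If $w$ is a record, then $S(w,C\cap T_w)=S\cap T_w$, and $\mu_w=\mu_v$ on this set. For $u\in S$, the records that are ancestors of $u$ have distinct levels in $\cD$, the least of which is $\mu_v(u)$. Hence
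\begin{equation}\label{eq:records}
1\leq\sum_{w\text{ record}:\ u\in T_w}\frac{\mu_v(u)}{\ell_w}\leq2\ .
\end{equation}
Every record is an ancestor of a point of $C$, so we also have $\sum_{w\text{ record}}1/\ell_w\leq2\abs C$. Now apply~\eqref{eq:weighted} to $(w,C\cap T_w)$, divide by $\ell_w$, and sum over all records $w$. Using both halves of~\eqref{eq:records} and then~\eqref{eq:branching}, we obtain
\begin{equation}\label{eq:unweighted}
\sum_{u\in S}Z_u(C)\leq3\lambda\Big(2\sum_{u\in S}\big(\eta+a_C(u)\big)+2\abs C\Big)\leq12\lambda\big(\eta\abs S+\abs C\big)\ .
\end{equation}

Finally, let $x\in V$ and $C\subset V$ be arbitrary. Consider the downward edges $v\in[x,C]$ such that the parent of $v$ is an ancestor of $x$. The corresponding sets $T_v$ are pairwise disjoint, and the sets $S(v,C\cap T_v)$ partition the downward edges of $[x,C]$. Summing~\eqref{eq:unweighted} over these $v$ proves the proposition.
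\end{proof}

\section{Spherical codes in lamplighter graphs}\label{sec:lower}

If an embedding has distortion close to $2$, then~\eqref{eq:negative-type} is close to an equality for the two families to which it is applied. We show that this produces many almost orthogonal vectors. The following lemma is a version of the Kabatiansky--Levenshtein bound~\cite{KL78} suited to our range of parameters. Its proof uses the tensor power method of Welch~\cite{Wel74} and Alon~\cite{Alo03}. See~\cite{LM13} for a related lower bound on the dimension of stars in $\ell_1$.

\begin{lem}\label{lem:code}
Let $p\in\bn$ and $\theta>0$. Suppose that $\br^m$ contains $N\geq\theta^{-(2p+1)}$ unit vectors whose pairwise inner products are at most $\theta$. Then
\[
m\geq p\Big(\frac1{4\ee\theta^2}-1\Big)\ .
\]
\end{lem}

\begin{proof}
Choose $w$ and $w'$ independently and uniformly among the vectors, and put $t=\langle w,w'\rangle$. Since $\be\,t^{2p+1}=\norm{\be\,w^{\otimes(2p+1)}}^2\geq0$, we have
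\[
\be\abs t^{2p+1}\leq2\,\be\max\{t,0\}^{2p+1}\leq2\big(\theta^{2p+1}+1/N\big)\leq(2\theta)^{2p+1}\ .
\]
By H\"older's inequality, $\be\,t^{2p}\leq(2\theta)^{2p}$. Let $R$ be the expectation of the orthogonal projection onto $w^{\otimes p}$. Then $R$ is positive semidefinite, $\operatorname{tr}R=1$ and $\operatorname{tr}R^2=\be\,t^{2p}$. Its range consists of symmetric tensors. By the Cauchy--Schwarz inequality,
\[
(2\theta)^{-2p}\leq\operatorname{rank}R\leq\binom{m+p-1}p\leq\Big(\frac{\ee(m+p)}p\Big)^p\ ,
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Put $L=\lfloor(n-1)/3\rfloor$. Let $T$ consist of a path of length $L$ from $a$ to $b$, with $L$ leaves attached at $a$ and the remaining $n-1-2L\geq L$ vertices attached as leaves at $b$. Suppose that $\la(T)$ embeds with distortion at most $2+\vare$ into a cube of dimension $M$, and put $\gamma=\vare+1/n$. Since $M\geq n$, we may assume that $\gamma\leq10^{-4}$. In particular, $L\geq n/4$. Set
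\[
p=\lceil\gamma L\rceil\ ,\qquad j=2p+1\ ,\qquad N=\binom Lj\geq\Big(\frac Lj\Big)^j\ .
\]
Note that $2\gamma\leq j/L\leq14\gamma$.

Fix $L$ of the leaves at $b$, and consider the $N$ vertices $(A,a)$, where $A$ is a set of $j$ of these leaves. Consider also the $N$ vertices $(B,b)$, where $B$ is a set of $j$ leaves at $a$. By~\eqref{eq:tree-metric}, distinct members of one family are at distance at least $2L$, and members of different families are at distance $L+6j$. The Hamming metric is the square of the Euclidean metric on $\{0,1\}^M$. After rescaling, the images of the two families are therefore points $u_1,\dots,u_N$ and $w_1,\dots,w_N$ of Euclidean space $\br^M$ such that
\[
\norm{u_i-u_{i'}}^2\geq2\quad\text{and}\quad\norm{w_i-w_{i'}}^2\geq2\qquad\text{for }i\neq i'\ ,
\]
and $\norm{u_i-w_{i'}}^2\leq(2+\vare)(1+6j/L)\leq2+\vare+18j/L$ for all $i,i'$.

Translate so that $\sum_iw_i=0$. Then
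\[
\frac1N\sum_i\norm{w_i}^2=\frac1{2N^2}\sum_{i,i'}\norm{w_i-w_{i'}}^2\geq1-\frac1N\geq1-\frac jL\ .
\]
Averaging $\norm{u_i-w_{i'}}^2$ over $i'$ now gives
\[
\norm{u_i}^2\leq1+\theta\ ,\qquad\text{where }\theta=\vare+19j/L\leq267\gamma\ .
\]
Add one coordinate to each $u_i$ to make its squared norm exactly $1+\theta$. Distances do not decrease, so the pairwise inner products are at most $\theta$. After normalization we have $N$ unit vectors in $\br^{M+1}$ with pairwise inner products at most $\theta$. Since $N\geq(L/j)^j\geq\theta^{-j}$ and $4\ee\theta^2\leq\frac12$, Lemma~\ref{lem:code} yields
\[
2M\geq M+1\geq\frac p{8\ee\theta^2}\geq\frac1{32\ee\cdot267^2}\cdot\frac n\gamma\ .\qedhere
\]
\end{proof}

\section{Lamplighter graphs over arbitrary finite graphs}\label{sec:graphs}

A finite connected graph $G$ with vertex set $V$ \emph{embeds stochastically into trees with distortion $D$} if there is a random finite weighted tree $\tau$, whose vertex set contains $V$, such that for all $x,y\in V$ we have $d_\tau(x,y)\geq d_G(x,y)$ always, and $\be\,d_\tau(x,y)\leq D\,d_G(x,y)$. Fakcharoenphol, Rao and Talwar~\cite{FRT04} proved that this holds with $D=O(\log\abs V)$ for every such graph. So we only need to prove the first statement of Theorem~\ref{thm:C}.

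The passage from random trees to tours is taken from~\cite{BMSZ22}. We compress the resulting cuts by taking random parities, in the manner of Kushilevitz, Ostrovsky and Rabani~\cite{KOR00}. We use Chernoff's bounds for a binomial variable $X$ in the form
\[
\bp\big(X<\tfrac12\be X\big)\leq\ee^{-\be X/8}\ ,\qquad\bp(X\geq t)\leq2^{-t}\quad\text{for }t\geq6\,\be X\ .
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Say that $S\subset V$ \emph{splits} $U\subset V$ if both $S$ and $V\setminus S$ meet $U$. For a measure $\nu$ on the family of subsets of $V$, let $\nu[U]$ be the measure of the sets that split $U$. Choose one side of each edge of $\tau$. For $\emptyset\neq S\subsetneq V$, let $\nu_0(S)$ be the expected total length of the edges whose chosen side has trace $S$ on $V$. Then $\nu_0[U]$ is the expected length of the subtree of $\tau$ spanned by $U$.

Given $(A,x)$ and $(B,y)$, put $U=C\cup\{x,y\}$. There is a walk in $\tau$ from $x$ to $y$ that visits $C$ and traverses each edge of the subtree spanned by $U$ at most twice, and no other edge. Since $d_\tau\geq d_G$, it follows that $\tsp_G(x,C,y)\leq2\nu_0[U]$. If $\abs U\geq2$, then also $\tsp_G(x,C,y)\geq\abs U-1\geq\abs C/2$, and hence $d\leq6\nu_0[U]$. A spanning tree of $G$ shows that $d\leq3n$.

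Put $L=\lceil\log n\rceil$ and $k=\lceil L/D\rceil$. Let $\nu$ be $k\nu_0$ plus a mass $L$ on each singleton, and let $\omega(U)=\min\{\nu[U],kn\}$. Then
\begin{align}
\omega(U)&\geq kd/6\quad\text{and}\quad\omega(U)\geq\min\{L\abs U,n\}&&\text{if }\abs U\geq2\ ,\label{eq:omega}\\
\nu[\{x,y\}]&\leq kD+2L\leq3kD&&\text{if $xy$ is an edge of $G$.}\label{eq:edge}
\end{align}

Let $(S_i)$ be the points of a Poisson process with intensity $\nu/(kn)$. Independently, choose uniformly random bits $b_i$ and uniformly random subsets $R_i$ of $V$. Write $S_i(x)$ for whichever of $S_i$ and $V\setminus S_i$ does not contain $x$. Define $\varphi\colon\la(G)\to\{0,1\}^2$ by
\[
\varphi(A,x)=\Big(\sum_ib_i\mathbf 1_{S_i}(x)\ ,\ \sum_i\abs{A\cap R_i\cap S_i(x)}\Big)\bmod2\ .
\]
Say that $\varphi$ \emph{detects} the triple $(x,y,C)$ if one of the following holds:
\begin{itemize}
\item the first coordinate of $\varphi$ takes different values at $x$ and $y$;
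\item no $S_i$ splits $\{x,y\}$, and $\sum_i\abs{C\cap R_i\cap S_i(x)}$ is odd.
\end{itemize}
In that case $\varphi(A,x)\neq\varphi(B,y)$ for \emph{all} $A,B$ with $A\symdif B=C$. Condition on the sets $S_i$, and suppose that one of them splits $U$. If some $S_i$ splits $\{x,y\}$, then the first alternative has probability $\frac12$. Otherwise some $S_i(x)$ meets $C$, and the second has probability $\frac12$. So the triple is detected with probability at least
\[
\tfrac12\big(1-\ee^{-\nu[U]/(kn)}\big)\geq\frac{\omega(U)}{4kn}\ .
\]

Let $K\geq48$ be a large absolute integer, and take $Kkn$ independent copies of $\varphi$. A given triple is detected by fewer than $K\omega(U)/8$ copies with probability at most $\ee^{-K\omega(U)/32}$. A set $U$ of size $j$ arises from at most $4j^2$ triples. By~\eqref{eq:omega}, the probability that this happens for some triple with $\abs U\geq2$ is at most
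\[
\sum_{j\geq2}4j^2n^{j-Kj/32}+4n^22^n\ee^{-Kn/32}\ ,
\]
which is less than $\frac12$ for all $n\geq2$ if $K$ is large enough.

A vertical move never changes $\varphi$. A horizontal move along $xy$ can change only those copies in which some $S_i$ splits $\{x,y\}$. By~\eqref{eq:edge}, their number is binomial with mean at most $3KkD$. The probability that it exceeds $18KkD$ for some edge of $G$ is at most $n^22^{-18KL}<\frac12$.

Fix an outcome for which neither of these two bad events occurs. Let $F(A,x)$ list the values of all the copies of $\varphi$, followed by $k$ copies of the indicator function of $A$. Then $F$ is $36KkD$-Lipschitz. If $\abs U\geq2$, then the images of $(A,x)$ and $(B,y)$ are at distance at least $K\omega(U)/8\geq kd$. If $\abs U=1$, then $d=\abs C$, and the last block of coordinates gives the same bound. So $F$ has distortion $O(D)$, and the dimension is $(2K+1)kn=O(n+D^{-1}n\log n)$.
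\end{proof}

\section{Conclusions}\label{sec:conclusions}

Theorems~\ref{thm:A} and~\ref{thm:B} determine the best distortion for lamplighter graphs over trees, and the order in $n$ of the dimension needed to approach it. They leave open a logarithmic factor in the dependence on $\vare$.

\begin{problem}
Let $\vare>0$ be small and $n$ large in terms of $\vare$. Is there a tree $T$ with $n$ vertices such that embedding $\la(T)$ with distortion $2+\vare$ requires a Hamming cube of dimension of order $n\vare^{-1}\log(1/\vare)$?
\end{problem}

A negative answer would have consequences in coding theory. From an embedding in dimension $M$, Section~\ref{sec:lower} produces $N$ unit vectors in $\br^{M+1}$ with pairwise inner products at most $\theta=O(\vare)$, where $\log N$ is at least of order $\vare n\log(1/\vare)$. If the upper bound of Theorem~\ref{thm:B} could be improved by a factor that is unbounded as $\vare\to0$, then $\log N/(\theta^2M)$ would be unbounded. Random vectors only achieve a constant value of this ratio, while the bound of~\cite{KL78} allows order $\log(1/\theta)$. As far as we know, the true order for small fixed $\theta$ and large dimension is still open.

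Our results also suggest that lamplighter graphs may always admit dimension reduction in $\ell_1$.

\begin{problem}
Let $G$ be a connected graph with $n$ vertices. Does $\la(G)$ embed with distortion $O\big(c_1(\la(G))\big)$ into $\ell_1^{O(n)}$, or even into a Hamming cube of dimension $O(n)$?
\end{problem}

Theorem~\ref{thm:B} gives a positive answer for trees, and Theorem~\ref{thm:C} gives one whenever $c_1(\la(G))$ is of order $\log n$. We have not settled the general case.

\end{document}
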